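\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\hat{\mathcal{H}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathrm{mc}}

\begin{document}

\title{Thermalization of four bosonic modes: A rigorous semiclassical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that bosons confined to a few modes thermalize, and the truncated Wigner approximation attributes this to classical chaos. This explanation rests on ergodicity, which has so far been assumed or tested numerically. Here we prove thermalization for an explicit four-mode Hamiltonian with two-body interactions, in the limit of many particles. In an explicit energy window one oscillation is frozen in its ground state and the remaining motion is a mixing Anosov flow. We show that almost all eigenstates in the window are thermal, with single-mode reduced density matrices that approach a closed-form law in trace norm. Every coherent state of minimal classical energy, once filtered to the window, follows suitably sampled Wigner trajectories to equilibrium. For generic small perturbations, almost all filtered Fock and coherent states are thermal at almost all times.
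\end{abstract}
\maketitle

\section{Introduction}

How unitary dynamics produces thermal equilibrium is a basic question of statistical physics. Bosons in a few modes are well suited to it, since they interact and yet have a classical limit when the particle number $N$ is large. Cosme and Fialko studied the four modes of a two-band double well \cite{Cosme14}. They found numerically that Fock and coherent states relax to the microcanonical state, and explained this by the chaotic spreading of trajectories in the truncated Wigner approximation (TWA). Here we give a four-mode Hamiltonian for which each step of this scenario can be proved: the classical ergodicity, the agreement between trajectories and quantum dynamics, and the thermal nature of the final state. To our knowledge this is the first unconditional proof of thermalization for an isolated Bose system with two-body interactions and a fixed number of modes.

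We first fix notation and recall what is known. A state $\sum_k\alpha_k|k\rangle$, expanded in eigenstates with nondegenerate energies $E_k$, has the long-time average $\overline{\langle\hat\OO\rangle}=\sum_k|\alpha_k|^2\OO_{kk}$, where $\OO_{lk}=\langle l|\hat\OO|k\rangle$. The eigenstate thermalization hypothesis (ETH) asserts that $\OO_{kk}$ is close to the microcanonical value and that the off-diagonal elements are small \cite{ETH}. Its weak form allows a vanishing fraction of exceptions. Thermalization has been proved for certain systems whose number of sites tends to infinity \cite{Tasaki24,Pilatowsky24}. For a fixed number of bosonic modes the evidence is numerical \cite{Schlagheck16,Kolovsky26}, and it calls for caution. Small Bose-Hubbard lattices have a mixed phase space and anomalous ETH scaling \cite{Nakerst,Rajat26}. On four sites, quantum and classical equilibrium values can disagree up to large $N$ \cite{Corps26}. The quantum ergodicity theorem \cite{QE} yields weak ETH in a classical limit, but only if ergodicity on whole energy surfaces is already known.

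In classical mechanics, ergodicity can be proved for motion on negatively curved surfaces \cite{Anosov}. Hunt and MacKay found a mechanical realization, the triple linkage, which in a limit moves freely on the surface $\sum_{j=1}^3\cos\theta_j=0$ \cite{Hunt03}. Kuznetsov replaced this constraint by the potential $(\sum_j\cos\theta_j)^2$ and studied self-oscillating versions numerically \cite{Kuznetsov17}. We borrow the surface and the potential from these works. A stiff quantum constraint, however, does not produce free motion, because its zero-point energy acts as a potential \cite{Constrained}. In our system this energy is comparable to the kinetic energy and cannot be treated as a perturbation. Our new steps are to realize the constraint with a two-body Bose interaction, to control the resulting large-$N$ limit, and to show that the motion becomes uniformly hyperbolic \emph{before} the constrained oscillation can be excited.

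\section{The model}

We place $N$ bosons in four modes $j=0,1,2,3$, set $\hbar=1$, and take
\begin{align}
\hat H&=\frac U2\sum_{j=1}^3\Bigl(\hat n_j-\frac{\hat N}4\Bigr)^2+2g\hat X^2+\hat V,\label{eq:H}\\
\hat X&=\sum_{j=1}^3\bigl(\hat b_0^\dagger\hat b_j+\hat b_j^\dagger\hat b_0\bigr).\nonumber
\end{align}
The constants $U,g>0$ are arbitrary and independent of $N$. The first term is a density-density interaction. The second contains pair transfer and exchange between the modes. Our basic example is $\hat V=0$, but we allow any sufficiently small Hermitian perturbation
\begin{equation}
\hat V=\sum_{i,j}J_{ij}\hat b_i^\dagger\hat b_j+\frac1N\sum_{i,j,i',j'}u_{iji'j'}\hat b_i^\dagger\hat b_j^\dagger\hat b_{i'}\hat b_{j'} .\label{eq:V}
\end{equation}
A small multiple of the Hamiltonian of Ref.~\cite{Cosme14} is one such perturbation.

Let $\kappa=\sqrt{g/U}$. The effective Planck constant is $h=(\kappa N)^{-1/2}$. With $\hat\xi_j=h(\hat n_j-N/4)$, $\hat\xi=(\hat\xi_1,\hat\xi_2,\hat\xi_3)$ and $\hat Q=2\kappa h\hat X$, the scaled energy per particle is
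\begin{equation}
\HH=\frac{\hat H}{N\sqrt{Ug}}=\frac{\hat\xi^2+\hat Q^2}2+\frac{\hat V}{N\sqrt{Ug}} .\label{eq:scaled}
\end{equation}
In the scaled time $\tau=Ut/h$ the propagator is $e^{-i\tau\HH/h}$. From now on energies refer to $\HH$. We fix a closed interval of positive length
\begin{equation}
I\subset(7/6,\,3/2),\label{eq:window}
\end{equation}
which we call the window. Its spectral projector is $\hat\Pi$, and $D=\Tr\hat\Pi$.

The phases $\theta_1,\theta_2,\theta_3$, measured from $\theta_0=0$, range over a flat torus $\mathbb T^3$. We write $c_j=\cos\theta_j$ and
\begin{equation}
f=c_1+c_2+c_3,\quad\omega=|\nabla f|,\quad\nu=\nabla f/\omega .
\end{equation}
For $\hat V=0$ the classical energy is minimal at equal populations and phases on the surface $\Sigma=\{f=0\}$. On $\Sigma$ the vector $c$ fills the hexagon whose vertices are the permutations of $(1,-1,0)$. Hence $\omega^2=3-c^2$ lies in $[1,3]$, and $\Sigma$ is smooth. It is connected, because its eight copies of the hexagon are glued along the edges $c_j=\pm1$.

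By an \emph{observable} we mean a fixed Hermitian polynomial in the operators $\hat b_i^\dagger\hat b_j/N$ and $G(\hat\xi_j)$, with $G$ smooth and compactly supported. This covers few-body correlation functions and the distributions of the populations. The symbol $\OO(\theta,\xi)$ is obtained by the replacements $\hat b_i^\dagger\hat b_j/N\to e^{i(\theta_i-\theta_j)}/4$ and $\hat\xi\to\xi$. The last term of Eq.~(\ref{eq:scaled}) is an observable up to $O(1/N)$, and we call its symbol $v(\theta)$.

The equilibrium state at energy $E$ will turn out to be the following probability law $\mu_E$. The point $\theta$ is uniformly distributed over the area of $\Sigma$, and
\begin{equation}
\xi=p+\eta\nu,\qquad|p|=\sqrt{2E-\omega-2v}.\label{eq:mu}
\end{equation}
Here $p$ is tangent to $\Sigma$ with a uniformly random direction, and $\eta$ is a centered Gaussian of variance $\omega/2$, independent of that direction. We put $\OO_\mc(E)=\int\OO\,d\mu_E$.

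\section{Truncated Wigner approximation}\label{sec:twa}

Wigner trajectories solve $i\,db_j/dt=\partial H_W/\partial b_j^*$, where $H_W$ is the Weyl symbol of $\hat H$ \cite{Polkovnikov10}. We set $b_j=\sqrt{n_j}e^{-i\theta_j}$ up to a common phase, with $\sum_jn_j=N$. The Weyl symbol of the square of a one-body operator differs from the square of its symbol by a constant. In the time $\tau$, the pair $(\theta,\xi)$ therefore moves under the Hamiltonian $(\xi^2+Q^2)/2+v+O(h)$, where
\begin{equation}
Q=\frac fh+Q_1+O(h),\quad Q_1=2\kappa(c\cdot\xi+f\xi_0),\label{eq:Q}
\end{equation}
and $\xi_0=-\xi_1-\xi_2-\xi_3$. The remainders are smooth for bounded $\xi$.

At bounded energy $\xi$ and $Q$ are bounded, so $f=O(h)$. With $\eta=\nu\cdot\xi$ and $p=\xi-\eta\nu$, Hamilton's equations give
\begin{align}
\dot\eta&=-\omega Q/h+O(1),\qquad\dot Q=\omega\eta/h+O(1),\nonumber\\
\dot\theta&=p+\eta\nu+2\kappa Qc+O(h),\\
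\dot p_\parallel&=-\bigl[\eta(\dot\theta\cdot\nabla)\nu+Q\,\partial_\theta Q_1+\nabla v\bigr]_\parallel+O(h),\nonumber
\end{align}
where $\parallel$ denotes the part orthogonal to $\nu$. The pair $(\eta,Q)$ rotates quickly, while $\theta$, $p$ and the action $\mathcal J=(\eta^2+Q^2)/2\omega$ are slow. With one fast phase of nonvanishing frequency, the slow variables follow the averaged equations up to $O(h)$ on bounded time intervals \cite{Arnold}. The averages of $\eta$, $Q$ and $\eta Q$ vanish, that of $\eta^2$ is $\mathcal J\omega$, and $(\nu\cdot\nabla)\nu=\nabla_\Sigma\omega/\omega$. We obtain $\dot\theta=p$ and $\dot p_\parallel=-\mathcal J\nabla_\Sigma\omega-\nabla_\Sigma v$. Energy conservation then forces $\dot{\mathcal J}=0$.

As $N\to\infty$ the trajectories thus move on the phase space $T^*\Sigma$, with points $z=(x,p)$, under the Hamiltonian $p^2/2+\mathcal J\omega+v$. Gaussian sampling of the fast oscillator would give each trajectory its own potential. We sample it instead like a number state, with fixed amplitude and random phase, at $\mathcal J=m+1/2$. This gives the band Hamiltonians
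\begin{equation}
\epsilon_m(z)=\frac{p^2}2+\Bigl(m+\frac12\Bigr)\omega(x)+v(x).\label{eq:bands}
\end{equation}
For $v=0$ all bands with $m\ge1$ lie at or above $3/2$, which explains the upper end of the window. We denote the flow of $\epsilon_0$ by $\Phi_\tau$, and the normalized Liouville average over $\epsilon_0=E$ by $\langle\cdot\rangle_E$. This average is uniform in $x$ and in the direction of $p$, as in Eq.~(\ref{eq:mu}).

We now prove that $\Phi_\tau$ is chaotic. Let $v=0$ and $E>7/6$. Up to a smooth change of time, $\Phi_\tau$ is the geodesic flow of the Jacobi metric $(2E-\omega)dx^2$ on $\Sigma$ \cite{Arnold}. We claim that \emph{this metric has strictly negative curvature everywhere}.

Put $q=\omega^2$ and $d=\sum_jc_j^3$. On $\Sigma$ we have $\sum_jc_j^2=3-q$ and $\sum_jc_j^4=(3-q)^2/2$. The Gaussian curvature of $\Sigma$ is \cite{Hunt03,Kuznetsov17}
\begin{equation}
K=\frac1{q^2}\sum_{\rm cyclic}c_2c_3\sin^2\theta_1=-\frac{3-q}{2q^2}.
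\end{equation}
At points of $\Sigma$, the flat Laplacian of $q=\sum_j\sin^2\theta_j$ is $6-4q$, and its Hessian in the direction $\nu$ is $6-2q-6/q$. Moreover $\partial_\nu q=2d/\omega$ and $\nabla\cdot\nu=-d/\omega^3$. Subtracting the Hessian term and $(\nabla\cdot\nu)\partial_\nu q$ from the flat Laplacian, and removing the normal part of the gradient, we find
\begin{align}
\Delta_\Sigma q&=\frac6q-2q+\frac{2d^2}{q^2},\\
\Gamma\equiv\frac{|\nabla_\Sigma q|^2}4&=\frac{(3-q)(q-1)}2-\frac{d^2}q .
\end{align}
In particular $0\le\Gamma\le1/2$. Eliminating $d$ gives $|\nabla_\Sigma\omega|^2=\Gamma/q$ and
\begin{equation}
\omega^3\Delta_\Sigma\omega=3-q-\tfrac32(q-1)^2-2\Gamma .
\end{equation}
The curvature of the Jacobi metric has the sign of $R=q^2[2K-\Delta_\Sigma\ln(2E-\omega)]$. In terms of $r=\omega/(2E-\omega)$,
\begin{equation}
R=(r-1)(3-q)-\tfrac32r(q-1)^2+r(r-2)\Gamma .\label{eq:R}
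\end{equation}
Since $\omega\le\sqrt3$ and $E>7/6$, we have $0<r<3$. There are three cases.

(i) If $r<1$, all three terms are nonpositive, and the first two cannot vanish together.

(ii) If $1\le r\le2$, the last term is nonpositive. We use $0\le(r-1)/r\le2(\omega-E)$, $3-q\le2$ and $q-1\ge2(\omega-1)$ to get
\begin{align}
R/r&\le4(\omega-E)-6(\omega-1)^2\nonumber\\
&=4\bigl(\tfrac76-E\bigr)-6\bigl(\omega-\tfrac43\bigr)^2<0 .
\end{align}

(iii) If $r>2$, then $\omega>4E/3$ and so $q>2$. Hence $R/r<1-\frac32+\frac12=0$.

This proves the claim. By continuity there is a ball of couplings $(J,u)$ around zero for which, at all energies in a neighborhood of $I$, the metric $(2E-\omega-2v)dx^2$ is negatively curved and only the band $m=0$ is open. We call these couplings \emph{admissible}. The ball does not depend on $N$.

We next use three classical facts \cite{Anosov,Fisher19}. The geodesic flow of a closed negatively curved surface is Anosov, and so are its smooth time changes. The weak stable foliation of such a flow is absolutely continuous. A volume-preserving Anosov flow on a connected manifold is either mixing or a constant-time suspension. A suspension would have a closed surface transverse to the flow inside the energy surface. The symplectic form would be an area form on it, which contradicts Stokes' theorem because this form is exact on $T^*\Sigma$. Hence $\Phi_\tau$ is \emph{mixing on every energy surface} near the window.

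Our initial states will have a sharp phase $x_0$ and a spread of momenta, so we need slightly more. Let $\lambda$ be an absolutely continuous probability measure on the circle $\{x=x_0,\ \epsilon_0=E\}$. For every continuous $s$,
\begin{equation}
\lim_{\tau\to\infty}\int s\circ\Phi_\tau\,d\lambda=\langle s\rangle_E .\label{eq:circle}
\end{equation}
This follows from the thickening argument of Margulis \cite{Margulis}. In negative curvature a nonzero Jacobi field that vanishes initially grows without bound, so the circle is transverse to the weak stable leaves. Cut it into short arcs, and attach to each point a disk of radius $\delta$ in its leaf. By absolute continuity, $\lambda$ is the projection along these disks of a measure that has a density on the energy surface. Mixing gives Eq.~(\ref{eq:circle}) for that measure. Points of one disk stay $O(\delta)$ apart for all $\tau\ge0$, so letting $\delta\to0$ gives it for $\lambda$.

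\section{Asymptotic diagonalization}\label{sec:diag}

We now show that the bands (\ref{eq:bands}) describe the exact quantum problem. The construction adapts the Born-Oppenheimer method for constrained systems \cite{Constrained,Panati03} to Bose operators. We write $\simeq$ when a difference tends to zero in operator norm.

We use the standard semiclassical calculus on $\Sigma$ \cite{Zworski}. It assigns to each $s\in C_c^\infty(T^*\Sigma)$ an operator $\Op(s)$ on $L^2(\Sigma)$, of norm at most $\sup|s|+o(1)$ and trace norm $O(h^{-2})$, such that $(2\pi h)^2\Tr[\Op(s)\Op(s')]\to\int ss'\,dz$. Adjoints and products, including products with differential operators in $-ih\nabla_\Sigma$, have expansions $\sum_lh^l\Op(s_l)$ to every order. The leading symbol is the conjugate or the product of the symbols. For $i/h$ times a commutator it is the Poisson bracket. All remainders are controlled by finitely many derivatives of the symbols.

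We identify the Fock state $|n\rangle$ with the normalized plane wave of wave numbers $n_j-\lfloor N/4\rfloor$, $j=1,2,3$, in $L^2(\mathbb T^3)$. Then $\hat\xi_j=-ih\partial_j$ up to a constant multiple of $h$, and we treat each residue of $N$ modulo $4$ separately. For $i\neq j$,
\begin{equation}
\frac4N\hat b_i^\dagger\hat b_j=e^{i(\theta_i-\theta_j)}\sqrt{[1+4\kappa h(\hat\xi_i+h)][1+4\kappa h\hat\xi_j]} .\label{eq:phase}
\end{equation}
We set this operator to zero on plane waves that are not Fock states. These have $|\xi|\ge\mathrm{const}/h$. The Taylor expansion of Eq.~(\ref{eq:phase}) in $h$ therefore holds on all plane waves, with remainder $O(h^L(1+|\xi|)^L)$ after $L$ terms. In particular $\hat Q$ has the expansion (\ref{eq:Q}).

Near $\Sigma$ we write $\theta=x+hY\nu(x)$ with $x\in\Sigma$, and put $\eta=-i\partial_Y$. Let $\mathcal S$ be the class of smooth functions $a(z;Y)$ that are compactly supported in $z$ and of Schwartz class in $Y$. For $a\in\mathcal S$ and $u\in L^2(\Sigma)$ define
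\begin{equation}
[T(a)u](x+hY\nu)=h^{-1/2}\zeta(hY)\,[\Op(a(\cdot;Y))u](x),
\end{equation}
followed by projection on the Fock states. The fixed smooth cutoff $\zeta$ equals one near zero and confines us to a tubular neighborhood of $\Sigma$. Before the projection, every power of $\hat\xi$ is bounded on this function uniformly in $h$. The projection thus changes it by $O(h^L)$ for every $L$, also after powers of $\hat\xi$ are applied.

In these coordinates $f/h=\omega Y+O(hY^2)$, the Jacobian is $h[1+O(hY)]$, and
\begin{equation}
-ih\nabla_\theta=(1+hY\nabla_\Sigma\nu)^{-1}(-ih\nabla_\Sigma)+\nu\eta .
\end{equation}
We expand in $hY$ and apply the calculus with $Y$ as a parameter. Powers of $Y$ and $\eta$ preserve $\mathcal S$, so
\begin{align}
T(a)^\dagger T(a')&=\Op(\langle a,a'\rangle)+O(h),\label{eq:TT}\\
\hat Z\,T(a)&=T(Z_0a)+hT(a_1)+h^2T(a_2)+\dots,\label{eq:ZT}
\end{align}
with $a_l\in\mathcal S$. Here $\langle\cdot,\cdot\rangle$ is the scalar product in $L^2(dY)$. The operator $\hat Z$ may be a component of $\hat\xi$, or $\hat Q$, or $\hat b_i^\dagger\hat b_j/N$. Then $Z_0$ is, respectively, a component of $p+\eta\nu$, or
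\begin{equation}
Q_0=\omega Y+2\kappa\,c\cdot(p+\eta\nu),
\end{equation}
or $e^{i(x_i-x_j)}/4$. A smooth function of $\theta$ is likewise replaced by its value at $x$. The expansion (\ref{eq:ZT}) holds to every order and $\|\hat Z\|=O(1/h)$ on the Fock states, so it extends to products. For $\hat Z=\HH$ its leading term is
\begin{equation}
\mathcal K(z)=\tfrac12p^2+v+\tfrac12(\eta^2+Q_0^2).
\end{equation}

In the $\eta$ representation $Q_0=e^{i\gamma}\omega Ye^{-i\gamma}$, where $\gamma=\kappa[(c\cdot\nu)\eta^2+2(c\cdot p)\eta]/\omega$. The eigenvalues of $\mathcal K(z)$ are therefore exactly $\epsilon_m(z)$. Its eigenfunctions $\varphi_m$ are scaled Hermite functions times $e^{i\gamma}$, for instance
\begin{equation}
\varphi_0(z;\eta)=(\pi\omega)^{-1/4}e^{-\eta^2/2\omega+i\gamma}.\label{eq:phi0}
\end{equation}

The leading term of Eq.~(\ref{eq:ZT}) also applies to functions of operators. For nonreal $y$, applying $\HH-y$ to $T(s\varphi_m/(\epsilon_m-y))$ gives $T(s\varphi_m)+O(h)$, which determines the action of the resolvent. Linear combinations of resolvent functions are uniformly dense among continuous functions vanishing at infinity. Also $\|T(a)\|\le\sup_z\|a(z)\|+o(1)$ by Eq.~(\ref{eq:TT}). Hence
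\begin{equation}
\chi(\HH)T(s\varphi_m)\simeq T(\chi(\epsilon_m)s\varphi_m)\label{eq:chiT}
\end{equation}
for $\chi\in C_c^\infty(\mathbb R)$. The same argument for $\hat\xi_j$ shows that $\hat\OO\,T(a)\simeq T(\OO(x,p+\eta\nu)a)$ for every observable.

We quantize a symbol $s$ in band $m$ by
\begin{equation}
\hat A_m(s)=T(\varrho\varphi_m)\Op(s)T(\varrho\varphi_m)^\dagger ,
\end{equation}
where the real cutoff $\varrho\in C_c^\infty(T^*\Sigma)$ equals one near the support of $s$. Its choice matters only at order $h$. Let $\OO^{(m)}(z)=\langle\varphi_m,\OO(x,p+\eta\nu)\varphi_m\rangle$, and let $\Phi^m_\tau$ be the flow of $\epsilon_m$. Everything that follows rests on four rules:
\begin{align}
\hat A_m(s)^\dagger\hat\OO\hat A_m(s')&\simeq\hat A_m(s^*\OO^{(m)}s'),\label{eq:alg}\\
(2\pi h)^2\Tr[\chi(\HH)\hat A_m(s)]&\to\int\chi(\epsilon_m)s\,dz,\label{eq:trace}\\
\chi(\HH)&\simeq\sum_m\hat A_m(\chi(\epsilon_m)),\label{eq:complete}\\
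e^{i\tau\HH/h}\hat A_m(s)e^{-i\tau\HH/h}&\simeq\hat A_m(s\circ\Phi^m_\tau).\label{eq:egorov}
\end{align}
The sum in Eq.~(\ref{eq:complete}) is finite, and $\tau$ is fixed in Eq.~(\ref{eq:egorov}). The first two rules follow directly from Eqs.~(\ref{eq:TT}) and (\ref{eq:chiT}), the rule for $\hat\OO\,T(a)$, and cyclicity of the trace.

Equation (\ref{eq:complete}) says that no states have been missed. Let $\hat\Delta$ be the difference of its two sides. By Eqs.~(\ref{eq:TT}) and (\ref{eq:chiT}), $\hat\Delta T(s\varphi_m)\simeq0$ for all $s$ and $m$. For $a\in\mathcal S$, the series $\sum_m\langle\varphi_m,a\rangle\varphi_m$ converges in $L^2(dY)$ uniformly in $z$ by Dini's theorem. Thus $\hat\Delta T(a)\simeq0$.

Now take vectors $\psi$ of bounded norm and bounded mean energy. Then $\|\hat\xi\psi\|$ and $\|\hat Q\psi\|$ are bounded. The Taylor estimate with $L=1$ bounds $\|(\hat Q-f/h)\psi\|$, and so
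\begin{equation}
\|f\psi\|=O(h).\label{eq:conf}
\end{equation}
It follows that $\psi=\zeta\psi+O(h)$, and that $Y$, $\eta$ and $h\nabla_\Sigma$ applied to $\zeta\psi$ give bounded vectors. Keep only the first $L$ Hermite functions of $Y$, and cut off $|p|>L$ smoothly. This changes $\psi$ by $O(L^{-1/2})+o(1)$. What remains is a sum of $L$ terms $T(a_l)u_l$, with $a_l$ independent of $h$ and $\|u_l\|$ bounded. Letting $h\to0$ and then $L\to\infty$ gives $\hat\Delta\psi\to0$. Finally, $\hat\Delta^\dagger$ maps unit vectors to vectors of this kind. Hence $\|\hat\Delta\|^2=\|\hat\Delta\hat\Delta^\dagger\|\to0$.

For Eq.~(\ref{eq:egorov}) we need one more order in $h$. Let $\hat\epsilon=-h^2\Delta_\Sigma/2+(m+\frac12)\omega+v$, and choose $\varrho=1$ on an invariant open set containing the support of $s$. By Eq.~(\ref{eq:ZT}) there is $a\in\mathcal S$ with
\begin{equation}
\HH T(\varrho\varphi_m)-T(\varrho\varphi_m)\hat\epsilon=hT(a)+O(h^2).
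\end{equation}
Put $\beta=\langle\varphi_m,a\rangle$ and $a'=-(\mathcal K-\epsilon_m)^{-1}(a-\beta\varphi_m)$. The gaps of $\mathcal K$ are at least $\omega\ge1$, and the Hermite expansion shows that $a'\in\mathcal S$. The corrected map $S=T(\varrho\varphi_m)+hT(a')$ obeys $\HH S-S\hat\epsilon=hT(\beta\varphi_m)+O(h^2)$. This relation and its adjoint give
\begin{equation}
\frac ih\bigl[\HH,S\Op(s)S^\dagger\bigr]=\hat A_m(\dot s-2s\operatorname{Im}\beta)+O(h),\label{eq:comm}
\end{equation}
where $\dot s$ is the derivative along the flow. Multiply by $\chi(\HH)$, with $\chi(\epsilon_m)=1$ on the support of $s$, and take the trace. The left side gives zero. The remainder is negligible, because $\chi(\HH)$ has rank $O(h^{-2})$, as shown in the next paragraph. Since $\int\dot s\,dz=0$, Eq.~(\ref{eq:trace}) yields $\int s\operatorname{Im}\beta\,dz=0$ for every $s$ supported in our open set. So $\operatorname{Im}\beta=0$ there. Now apply Eq.~(\ref{eq:comm}) to $s\circ\Phi^m_{\tau-\tau'}$, conjugate with $e^{i\tau'\HH/h}$, and integrate over $0\le\tau'\le\tau$. This proves Eq.~(\ref{eq:egorov}).

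It remains to count states. On the spectral subspace where $\chi=1$, the right side of Eq.~(\ref{eq:complete}) is within $1/2$ of the identity for small $h$. Its trace norm is $O(h^{-2})$, so any bounded energy range contains $O(h^{-2})$ levels. An error $o(1)$ in norm thus changes a trace over such a range by $o(h^{-2})$. Inserting Eq.~(\ref{eq:complete}) and using cyclicity, we obtain
\begin{equation}
(2\pi h)^2\Tr[\chi(\HH)\hat\OO]\to\sum_m\int\chi(\epsilon_m)\OO^{(m)}dz .\label{eq:weyl}
\end{equation}
In the window only $m=0$ contributes. The limiting density of levels is constant there, and $D\sim\kappa N|\Sigma||I|/2\pi$, where $|\Sigma|$ is the area of $\Sigma$. By Eq.~(\ref{eq:phi0}), $\langle\OO^{(0)}\rangle_E=\OO_\mc(E)$. Thus $\mu_E$ is the limit of the microcanonical ensemble of the full Hamiltonian (\ref{eq:H}).

\section{Results}

Throughout this section the couplings are admissible, which includes $\hat V=0$. The indices $k,l$ run over an arbitrary orthonormal eigenbasis of the window, and $\hat A=\hat A_0$.

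We begin with the eigenstates. Since $N$ is fixed, the reduced density matrix of a mode is diagonal, with entries $P_n^k$ in the state $|k\rangle$. For mode $j$ let $P_n^\mc(E)$ be the probability under $\mu_E$ that $n\le N/4+\xi_j/h<n+1$.

\medskip\noindent\textbf{Result 1.} \emph{For every observable, and for each of the modes $j=1,2,3$, as $N\to\infty$,}
\begin{align}
\frac1D\sum_k\max_l\bigl|\OO_{lk}-\delta_{lk}\OO_\mc(E_k)\bigr|&\to0,\label{eq:eth}\\
\frac1D\sum_k\sum_n\bigl|P_n^k-P_n^\mc(E_k)\bigr|&\to0.\label{eq:tv}
\end{align}

The first step is the usual quantum ergodicity argument \cite{QE}, which gives
\begin{equation}
\frac1D\sum_k\bigl|\langle k|\hat A(s)|k\rangle-\langle s\rangle_{E_k}\bigr|^2\to0 .\label{eq:qe}
\end{equation}
Indeed, by Eq.~(\ref{eq:complete}) we may subtract a function of the energy and assume $\langle s\rangle_E=0$ near $I$. By Eq.~(\ref{eq:egorov}) we may replace $s$ by its average $\bar s$ over a fixed time $\tau_0$. Equations (\ref{eq:alg}) and (\ref{eq:trace}) then bound the upper limit of the left side by a constant times $\int\chi(\epsilon_0)|\bar s|^2dz$, where $\chi\ge0$ equals one on $I$ and is supported close to it. By ergodicity this vanishes as $\tau_0\to\infty$.

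The off-diagonal elements are controlled by mixing, as in Ref.~\cite{Zelditch96}. Let $\hat B=\chi(\HH)[\hat\OO-\OO_\mc(\HH)]\chi(\HH)$. Then $\hat B\simeq\hat A(s)$, where $s$ has zero mean on each energy surface. The element $B_{lk}$ is a component of the vector $\tau_0^{-1}\int_0^{\tau_0}e^{-i\tau(E_l-E_k)/h}\hat B(\tau)|k\rangle d\tau$, where $\hat B(\tau)$ is the Heisenberg operator. Estimating the norm of this vector gives
\begin{equation}
\max_l|B_{lk}|^2\le\frac2{\tau_0}\int_0^{\tau_0}\bigl|\langle k|\hat B(\tau)\hat B|k\rangle\bigr|\,d\tau .
\end{equation}
By Eqs.~(\ref{eq:egorov}) and (\ref{eq:qe}), the mean of the integrand over $k$ tends to $|I|^{-1}\int_I|\langle(s\circ\Phi_\tau)s\rangle_E|\,dE$. Mixing makes this vanish as $\tau\to\infty$. Letting $\tau_0\to\infty$ proves Eq.~(\ref{eq:eth}).

Equation (\ref{eq:tv}) is finer, because it resolves individual values of $n$. By Eq.~(\ref{eq:qe}) and a diagonal argument, we can discard $o(D)$ eigenstates so that $\langle k|\hat A(s)|k\rangle-\langle s\rangle_{E_k}\to0$ for all $s$ along the rest. It suffices to treat a sequence $\psi$ of remaining states with $E_k\to E$, and $j=1$. By Eqs.~(\ref{eq:alg}) and (\ref{eq:complete}), the expectation of any polynomial in smooth functions of $\theta$ and the $G(\hat\xi_j)$ then converges to its $\mu_E$ average.

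Let $\psi_\pm=\zeta_\pm(\theta_1)\psi$. The smooth cutoffs $\zeta_\pm$ take values in $[0,1]$, vanish for $\pm\sin\theta_1<\delta$, and equal one for $\pm\sin\theta_1>2\delta$. The limiting norm of $\psi-\psi_+-\psi_-$ vanishes with $\delta$. We show that each piece has a slowly varying population distribution $P_n^\pm$, and that the pieces do not interfere.

Define $\Theta_\pm(\theta_2,\theta_3)=\pm\arccos\tilde c$, where $\tilde c$ is the number closest to $-c_2-c_3$ with $\tilde c^2\le1-\delta^2$. On the support of $\zeta_\pm$ we have $|\theta_1-\Theta_\pm|\le C_\delta|f|$. For integer $\ell$, Eq.~(\ref{eq:conf}) gives
\begin{equation}
\bigl\|(e^{i\ell\theta_1}-e^{i\ell\Theta_\pm})\psi_\pm\bigr\|\le C'_\delta|\ell|h .
\end{equation}
The first exponential shifts $n_1$ by $\ell$, while the second leaves its distribution unchanged. Therefore $\sum_n|P^\pm_{n+\ell}-P^\pm_n|\le2C'_\delta|\ell|h$. The step functions $P_n^\pm/h$ of $\xi_1$ also have bounded second moments, so they are precompact in $L^1$ by the Kolmogorov-Riesz criterion. They converge weakly to the $\xi_1$ marginals of $\zeta_\pm^2\mu_E$, and hence they converge in $L^1$.

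For the interference, fix $(\theta_2,\theta_3)$. Under $\zeta_\pm^2\mu_E$ the vector $\xi$ has a density on the surface of a cylinder, by Eq.~(\ref{eq:mu}). Its axis is $(\pm|\sin\theta_1|,\sin\theta_2,\sin\theta_3)$. The two axes are almost never parallel, so the two cylinders meet in a set of zero area. The two laws of $(\theta_2,\theta_3,\xi)$ are thus mutually singular. Given $\varepsilon>0$, we approximate the indicator of a separating set by a finite sum of products of smooth functions of $(\theta_2,\theta_3)$ and of the $\xi_j$. This gives an operator $\hat F$ with $\|(1-\hat F)\psi_+\|<\varepsilon$ and $\|\hat F^\dagger\psi_-\|<\varepsilon$ for large $N$. It commutes with $\hat n_1$. For every function $\sigma$ with $|\sigma|\le1$ we conclude that
\begin{equation}
|\langle\psi_+|\sigma(\hat n_1)|\psi_-\rangle|\le2\varepsilon ,
\end{equation}
so the interference terms vanish in the sum of absolute values over $n$. Finally, the $\xi_1$ marginal of $\mu_E$ is continuous in $E$ in $L^1$, being a mixture of shifted Gaussians. Letting $\delta\to0$ proves Eq.~(\ref{eq:tv}).

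We turn to relaxation from a given initial state. A \emph{wave packet} at $x_0\in\Sigma$ is a sequence of unit vectors with
\begin{equation}
\langle n|\phi\rangle=h^{3/2}e^{-i\sum_{j=1}^3n_jx_{0j}}\,\Psi(\xi),\label{eq:packet}
\end{equation}
up to an error that vanishes in norm. The profile $\Psi$ is any normalized Schwartz function on $\mathbb R^3$. The $N$-particle coherent state
\begin{equation}
\frac{2^{-N}}{\sqrt{N!}}\Bigl(\hat b_0^\dagger+\sum_{j=1}^3e^{-ix_{0j}}\hat b_j^\dagger\Bigr)^N|0\rangle\label{eq:coh}
\end{equation}
is a wave packet with $\Psi\propto\exp(-\kappa\sum_{j=0}^3\xi_j^2)$, by the local limit theorem for the multinomial distribution. Define
\begin{equation}
w(p)=\Bigl|\int\varphi_0^*(x_0,p;\eta)\,\Psi(p+\eta\nu)\,d\eta\Bigr|^2 .
\end{equation}
We assume that $w$ has positive weight on the annulus $\epsilon_0(x_0,p)\in I$, and write $w_I$ for its normalized restriction. For coherent states $w$ is a positive Gaussian, so the assumption always holds.

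\medskip\noindent\textbf{Result 2.} \emph{For every such wave packet and every observable, the initial state $\hat\Pi\phi/\|\hat\Pi\phi\|$ satisfies}
\begin{align}
\lim_{N\to\infty}\langle\hat\OO(\tau)\rangle&=\int\OO^{(0)}(\Phi_\tau(x_0,p))\,w_I\,d^2p,\label{eq:twa}\\
\lim_{\tau\to\infty}\lim_{N\to\infty}\langle\hat\OO(\tau)\rangle&=\int\OO_\mc(\epsilon_0(x_0,p))\,w_I\,d^2p .\label{eq:relax}
\end{align}

By Sec.~\ref{sec:twa}, the right side of Eq.~(\ref{eq:twa}) is the limiting average over Wigner trajectories that start at $x_0$, with $p$ drawn from $w_I$ and $\mathcal J=1/2$. For few-body correlation functions $\OO^{(0)}$ is simply $\OO(x)$. For functions of the populations one also averages $\eta$ over its vacuum Gaussian at readout. Equation (\ref{eq:relax}) says that only the energy distribution of the initial state is remembered.

To derive these limits, note that by Poisson summation $\phi(\theta)$ is asymptotic in norm to $h^{-3/2}\check\Psi((\theta-x_0)/h)$, up to a constant phase. Here $\check\Psi$ is the inverse Fourier transform. Magnify the neighborhood of $x_0$ by $1/h$. The tubular coordinates become Cartesian, and $\Op(a)$ converges strongly to multiplication by $a(x_0,p)$ in the tangential momentum. Plancherel's theorem then gives
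\begin{equation}
\langle\phi|\hat A(s)|\phi\rangle\to\int s(x_0,p)\,w(p)\,d^2p .\label{eq:init}
\end{equation}
For $\chi$ supported in $I$, the rules (\ref{eq:alg})--(\ref{eq:egorov}) give
\begin{equation}
\chi(\HH)\hat\OO(\tau)\chi(\HH)\simeq\hat A\bigl(\chi(\epsilon_0)^2\,\OO^{(0)}\circ\Phi_\tau\bigr).
\end{equation}
By Eq.~(\ref{eq:init}) the limiting energy distribution has no atoms at the ends of $I$. We may therefore let $\chi$ increase to the indicator of $I$, which proves Eq.~(\ref{eq:twa}). Applying Eq.~(\ref{eq:circle}) on each circle $|p|=\mathrm{const}$, with dominated convergence, proves Eq.~(\ref{eq:relax}).

The filter $\hat\Pi$ is an energy measurement whose success probability has a positive limit. It can be omitted for the profiles
\begin{equation}
\Psi(p+\eta\nu)=\alpha(p)\,\varphi_0(x_0,p;\eta)\label{eq:pure}
\end{equation}
with $\alpha$ supported in the annulus, since then $w=|\alpha|^2$ and $\|\hat\Pi\phi\|\to1$. A narrow Gaussian $\alpha$ centered inside the annulus gives a squeezed state with arbitrarily small weight outside the window.

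In Result 2 the limit $N\to\infty$ comes first. We now take the infinite-time average first, as in the diagonal ensemble. For a state with amplitudes $\alpha_k$, let $\OO_{\rm th}=\sum_k|\alpha_k|^2\OO_\mc(E_k)$ and $P_n^{\rm th}=\sum_k|\alpha_k|^2P_n^\mc(E_k)$. For a narrow window these are close to the values at a single energy.

\medskip\noindent\textbf{Result 3.} \emph{Let $\phi$ be a random unit vector with $\mathbb E|\phi\rangle\langle\phi|\le C\hat\Pi/D$, where $C$ is independent of $N$. Then $\mathbb E|\overline{\langle\hat\OO\rangle}-\OO_{\rm th}|\to0$ for every observable. For Lebesgue-almost all admissible couplings, and for modes $j=1,2,3$, we have in addition}
\begin{equation}
\mathbb E\,\overline{|\langle\hat\OO\rangle-\OO_{\rm th}|^2}\to0,\quad\mathbb E\sum_n|\overline{P_n}-P_n^{\rm th}|\to0 .\label{eq:alltimes}
\end{equation}
\emph{The hypothesis holds for normalized filtered Fock states drawn with probabilities $\langle n|\hat\Pi|n\rangle/D$, and for normalized filtered coherent states (\ref{eq:coh}) with $x_0$ uniform on $\Sigma$.}

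\medskip
Choose the eigenbasis to diagonalize $\hat\OO$ within each eigenspace. Then $\overline{\langle\hat\OO\rangle}=\sum_k|\alpha_k|^2\OO_{kk}$ and $\mathbb E|\alpha_k|^2\le C/D$, so the first claim follows from Eq.~(\ref{eq:eth}). If the levels and their gaps are nondegenerate, the temporal variance is \cite{Reimann08}
\begin{equation}
\sum_{k\ne l}|\alpha_k|^2|\alpha_l|^2|\OO_{lk}|^2\le\sum_k|\alpha_k|^2\max_{l\ne k}|\OO_{lk}|^2 ,
\end{equation}
and $\overline{P_n}=\sum_k|\alpha_k|^2P_n^k$. Equation (\ref{eq:alltimes}) then follows from Result 1.

Nondegeneracy is generic, by a polynomial argument of the kind used for spin chains \cite{Huang19}. Fix $N$, and multiply $E_k+E_l-E_{k'}-E_{l'}$ over all choices of two distinct unordered pairs of levels in the whole spectrum, allowing repetition within a pair. The product is symmetric in the eigenvalues, so it is a polynomial in $(J,u)$. To see that it is not identically zero, we may use large couplings. Choose $\hat V$ so that $\hat H$ becomes a general quadratic polynomial in $(\hat n_1,\hat n_2,\hat n_3)$ with rationally independent coefficients. A vanishing factor would require two pairs of occupation vectors with equal sums and equal sums of tensor squares. Their differences would then agree up to sign, so the pairs would coincide. The zeros of the polynomial thus form a null set, and so does their union over $N$.

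It remains to check the two examples. For Fock states, completeness gives $\mathbb E|\phi\rangle\langle\phi|=\hat\Pi/D$ exactly. Coherent states at $x,x'\in\Sigma$ have an overlap of modulus
\begin{equation}
\Bigl|\frac{1+\sum_{j=1}^3e^{i(x_j-x'_j)}}4\Bigr|^N\le e^{-\mathrm{const}\,N|x-x'|^2}.
\end{equation}
By Schur's test on the two-dimensional surface $\Sigma$, their mean projector has norm $O(1/N)=O(1/D)$. For these states the limit (\ref{eq:init}) is uniform in $x_0$, so $\|\hat\Pi\phi\|$ is bounded below. Filtering and normalizing therefore costs only a constant factor.

Two further consequences concern the case $\hat V=0$. First, \emph{the upper end $3/2$ of the window is sharp} for relaxation in the sense of Result 2. Take the profile (\ref{eq:pure}) with $\alpha$ concentrated near an energy $E>3/2$. By Eq.~(\ref{eq:init}) the state lies asymptotically in band $0$. The curvature is negative for all $E>7/6$, so the derivation of Result 2 shows that the state relaxes to the Liouville average in that band. In band $m$ the mean of $\xi^2$ is $2E$ minus the mean of $(m+\frac12)\omega$. It is at least $2E-\sqrt3/2$ for $m=0$ and at most $2E-3/2$ for $m\ge1$. The microcanonical ensemble (\ref{eq:weyl}) gives positive weight to $m=1$, so its population distributions differ from the relaxed ones.

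Second, the state of a mode need not be grand canonical. The ansatz fitted in Ref.~\cite{Cosme14} is a Gaussian in $n$. Under $\mu_E$, permutation symmetry shows that the variance of $\xi_1$ is at least $(2E-\sqrt3/2)/3$, which exceeds $1/2$ for $E\ge6/5$. But $\xi_1$ is a bounded variable plus a conditionally Gaussian one of variance $\sin^2\theta_1/2\omega\le1/2$. At these energies its tails are too light for it to be Gaussian.

\section{Discussions and Conclusions}

We have proved that four bosonic modes with two-body interactions can thermalize in isolation. For the Hamiltonian (\ref{eq:H}), at energies per particle between $\frac76\sqrt{Ug}$ and $\frac32\sqrt{Ug}$, weak ETH holds for both diagonal and off-diagonal elements. The reduced states of modes $1,2,3$ are thermal in trace norm in almost all eigenstates, and every filtered wave packet relaxes. No randomness in the Hamiltonian is needed for these statements. Generic couplings enter only in Eq.~(\ref{eq:alltimes}).

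This establishes the mechanism proposed by Cosme and Fialko: the quantum spread of an initial state supplies an ensemble, and chaos makes that ensemble thermal. It also adds a quantum ingredient. On the time scale of relaxation, the classical four-mode equations conserve the action $\mathcal J$ and do not explore their whole energy surface. Quantization removes this obstacle by leaving a single allowed value of $\mathcal J$ in the window. The Wigner sampling has to respect that value.

Our results are asymptotic in $N$ and give no rate of convergence. They do not exclude a vanishing fraction of nonthermal eigenstates, and we do not claim that the lower end $7/6$ is optimal. They also do not decide whether the double well at the particular couplings of Ref.~\cite{Cosme14} is ergodic. The Hamiltonian (\ref{eq:H}) offers a reference case for such systems, in which the limiting dynamics has no regular islands and the equilibrium law is known in closed form.

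\begin{thebibliography}{99}

\bibitem{Cosme14} J. G. Cosme and O. Fialko, Phys. Rev. A \textbf{90}, 053602 (2014), arXiv:1408.4186.

\bibitem{ETH} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991); M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994); M. Rigol, V. Dunjko and M. Olshanii, Nature (London) \textbf{452}, 854 (2008).

\bibitem{Tasaki24} H. Tasaki, arXiv:2404.04533; A. W. Harrow and Y. Huang, arXiv:2209.09826.

\bibitem{Pilatowsky24} S. Pilatowsky-Cameo and S. Choi, arXiv:2409.07516.

\bibitem{Schlagheck16} P. Schlagheck and D. L. Shepelyansky, Phys. Rev. E \textbf{93}, 012126 (2016).

\bibitem{Kolovsky26} A. R. Kolovsky, arXiv:2601.22553.

\bibitem{Nakerst} G. Nakerst and M. Haque, arXiv:2012.06361; arXiv:2203.09953.

\bibitem{Rajat26} Rajat and D. Cohen, arXiv:2603.23109.

\bibitem{Corps26} \'A. L. Corps, S. G\'omez, P. Str\'ansk\'y, A. Rela\~no and P. Cejnar, arXiv:2601.05627.

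\bibitem{QE} A. I. Shnirelman, Usp. Mat. Nauk \textbf{29}(6), 181 (1974); Y. Colin de Verdi\`ere, Commun. Math. Phys. \textbf{102}, 497 (1985); S. Zelditch, Duke Math. J. \textbf{55}, 919 (1987); B. Helffer, A. Martinez and D. Robert, Commun. Math. Phys. \textbf{109}, 313 (1987).

\bibitem{Anosov} D. V. Anosov, Proc. Steklov Inst. Math. \textbf{90} (1967).

\bibitem{Hunt03} T. J. Hunt and R. S. MacKay, Nonlinearity \textbf{16}, 1499 (2003).

\bibitem{Kuznetsov17} S. P. Kuznetsov, arXiv:1708.04493.

\bibitem{Constrained} R. Froese and I. Herbst, arXiv:math-ph/9909007; G. F. Dell'Antonio and L. Tenuta, arXiv:math-ph/0312034; J. Wachsmuth and S. Teufel, arXiv:0907.0351; arXiv:1005.1849.

\bibitem{Polkovnikov10} A. Polkovnikov, Ann. Phys. \textbf{325}, 1790 (2010).

\bibitem{Arnold} V. I. Arnold, \textit{Mathematical Methods of Classical Mechanics}, 2nd ed. (Springer, New York, 1989), Secs. 45 and 52.

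\bibitem{Fisher19} T. Fisher and B. Hasselblatt, \textit{Hyperbolic Flows} (European Mathematical Society, 2019).

\bibitem{Margulis} G. A. Margulis, \textit{On Some Aspects of the Theory of Anosov Systems} (Springer, Berlin, 2004).

\bibitem{Panati03} G. Panati, H. Spohn and S. Teufel, Adv. Theor. Math. Phys. \textbf{7}, 145 (2003).

\bibitem{Zworski} M. Zworski, \textit{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).

\bibitem{Zelditch96} S. Zelditch, J. Funct. Anal. \textbf{140}, 68 (1996).

\bibitem{Reimann08} P. Reimann, Phys. Rev. Lett. \textbf{101}, 190403 (2008).

\bibitem{Huang19} Y. Huang and A. W. Harrow, arXiv:1907.13392.

\end{thebibliography}
\end{document}
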